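\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\hsl}{\widehat{sl}_2}
\newcommand{\hgl}{\widehat{gl}_2}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{A short proof of regularity for the vertex operator
(super)algebras $D_{m,k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Let $m$ and $k$ be positive integers. Adamovi\'c proved that the vertex
operator (super)algebra $D_{m,k}$ is regular and has $(m+1)(mk+2)/2$
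irreducible modules. We deduce this theorem directly from the regularity
of the affine vertex operator algebra $L(m,0)$, by linear algebra in Fock
spaces. One argument covers even and odd $k$. It needs no simple current
extensions and no representation theory of lattice or parafermion vertex
algebras.
\end{abstract}

\maketitle

\section{Introduction}

A vertex operator (super)algebra is regular if each of its weak modules is
a direct sum of irreducible ordinary modules \cite{DLM}. A weak module
comes with no grading, so this property is seldom checked directly. It is
usually transferred from a known example, such as the simple affine vertex
operator algebra $L(m,0)$ of $\hsl$ at a positive integer level $m$.

In \cite{A3} Adamovi\'c introduced a subalgebra $D_{m,k}$ of
$L(m,0)\otimes F_k$ with two generators, where $F_k$ is the vertex
(super)algebra of the lattice $\sqrt{k}\,\Z$. For $k=0$ one recovers
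$L(m,0)$, and for $k=1$ one gets the unitary $N=2$ minimal models. His main
theorem says that for positive integers $m,k$ the algebra $D_{m,k}$ is
regular and has exactly
\[
\frac{(m+1)(mk+2)}{2}
\]
inequivalent irreducible modules, and that tensor products of such algebras
are regular. Our purpose is to give a simpler proof of these statements
(cf.\ Theorem \ref{main} and Corollary \ref{count}).

The proof in \cite{A3} extends the treatment of $k=1$ in \cite{A2}. It
realizes $D_{m,k}\otimes F_{-k}$ in a lattice vertex algebra of rank $m+1$
and determines its structure there. The result is
$L(m,0)\otimes F_{-k(mk+2)/2}$ for even $k$, and a simple current extension
of $L(m,0)\otimes F_{-2k(mk+2)}$ for odd $k$. One then needs the regularity
of negative definite lattice vertex algebras, the representation theory of
simple current extensions, and the cancellation of a lattice factor.

A later approach presents $D_{m,k}$ as a simple current extension of the
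tensor product of a parafermion algebra and a lattice algebra. See
\cite[Section 2.3]{YY} for even $k$, and \cite{CL}, \cite{CKM} for $k=1$.
It rests on extension theory and on the $C_2$--cofiniteness and rationality
of parafermion algebras \cite{ALY1}, \cite{ALY2}. General results on lattice
cosets, obtained with vertex tensor categories, can be found in \cite{CKLR}.

Let us describe our argument. We do not determine the structure of
$F_{-k}\otimes D_{m,k}$. We use only that it contains $L(m,0)$ and a
Heisenberg vector $\gamma$ commuting with $L(m,0)$. Together they give an
action of $\hgl$ on $F_{-k}\otimes M$ for every weak $D_{m,k}$--module $M$.
The regularity of $L(m,0)$ forces $M$ to split into summands of $mk+2$
possible types. To a module $M$ of type $r$ we attach the $r$--eigenspace
$\Phi(M)$ of $\gamma(0)$. This $\hgl$--module is completely reducible, and a
comparison of coefficients gives
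\begin{equation}\label{ff}
\Hom_{D_{m,k}}(M,M')\cong \Hom_{\hgl}(\Phi(M),\Phi(M'))
\end{equation}
(cf.\ Section \ref{functor}). So projections onto submodules descend from
$\Phi(M)$ to $M$. The irreducible modules are then indexed by the pairs
$(j,r)$ with $0\le j\le m$, $0\le r<mk+2$ and $j\equiv r \pmod 2$
(cf.\ Section \ref{regularity}).

The construction itself is not new. For $k=1$ the action of $\hsl$ is the
inverse Kazama--Suzuki construction of Feigin, Semikhatov and Tipunin
\cite{FST}, which was applied to vertex algebras in \cite{A1}. For general
$k$ the same currents occur in \cite{A3}. Equivalences of categories of the
kind underlying \eqref{ff} go back to \cite{FST} and were proved for $k=1$
by Sato \cite{S}. They were extended to other pairs of algebras in
\cite{CGNS} and \cite{CDS}, and the orbifold functor of \cite{CDS} has the
same form as $\Phi$. In those equivalences a weight grading or a
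decomposition into Fock modules is a hypothesis on the modules. The
simplification here comes from two observations. First, the regularity of
$L(m,0)$ alone supplies this hypothesis for all weak modules. Second, no
inverse functor has to be constructed, since \eqref{ff} and an evaluation
map suffice.

\section{Heisenberg, lattice and affine vertex algebras}

In this section we fix the notation and state the facts that will be used
(cf.\ \cite{K}, \cite{LL}).

The vertex operator of a vector $a$ is written $a(z)=\sum_i a_iz^{-i-1}$,
and $|a|$ is the parity of $a$. For affine and Heisenberg generators we
write $a(i)$ for $a_i$ and identify $a$ with $a(-1)\vac$. To check that a
subspace of a weak module is a submodule, or that a linear map is a
homomorphism, it is enough to consider the modes of a set of generators.
Weak modules are not required to be $\Z_2$--graded; the graded convention is
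treated in Remark \ref{graded}. A weak module is ordinary if $L(0)$ is
diagonalizable, with finite-dimensional eigenspaces and with eigenvalues in
finitely many sets $t+\frac12\Z_{\ge0}$.

Consider a Heisenberg algebra
\[
[a(i),a(j)]=i\kappa\,\delta_{i+j,0},\qquad \kappa\neq0 .
\]
Let $M_a(\mu)=\C[a(-1),a(-2),\dots]$ be its irreducible Fock module with
$a(0)=\mu$. The only vectors of $M_a(\mu)$ killed by all $a(i)$, $i>0$, are
the constants. We call a module $W$ \emph{$a$--bounded} if for every
$x\in W$ we have $a(i_1)\cdots a(i_p)x=0$ whenever $i_1,\dots,i_p>0$ and
$i_1+\dots+i_p$ is sufficiently large. We recall the algebraic Stone--von
Neumann theorem (cf.\ \cite[Section 1.7]{FLM}) with its standard proof.

\begin{lemma}\label{svn}
Let $W$ be an $a$--bounded module on which $a(0)=\mu$, and let $\Omega$ be
the common kernel of the $a(i)$, $i>0$. Then the natural map
$\Omega\otimes M_a(\mu)\to W$ is bijective.
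\end{lemma}

\noindent{\em Proof.}
Put $p_i=a(i)/(i\kappa)$ and $q_i=a(-i)$ for $i>0$, so that
$[p_i,q_j]=\delta_{i,j}$. In multi-index notation let
$P=\sum_I(-1)^{|I|}q^Ip^I/I!$. Then $p_iP=0$ and
$\sum_I q^IPp^I/I!=1$, all sums being finite on each vector. This gives
surjectivity. If $\sum_I q^Ix_I=0$ with $x_I\in\Omega$ not all zero, choose
$x_I\ne0$ with $|I|$ maximal. Applying $p^I$ gives $I!\,x_I=0$, a
contradiction. \qed

\medskip

Let $\langle\alpha,\alpha\rangle=s$ be a nonzero integer. The vertex
superalgebra of the lattice $\Z\alpha$ is $F_s=\bigoplus_{n\in\Z}F_s^n$.
Here $F_s^n\cong M_\alpha(ns)$ has parity $ns$ and highest weight vector
$\iota_{n\alpha}$, and
\begin{equation}\label{lattice}
\iota_{p\alpha}(z)\,\iota_{q\alpha}
=z^{spq}\exp\Big(p\sum_{i>0}\frac{\alpha(-i)}{i}z^i\Big)\iota_{(p+q)\alpha}.
\end{equation}
We need nothing about $F_s$ beyond this description.

Let $e,f,h$ be the standard basis of $sl_2$ and let $m$ be a positive
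integer. For $0\le j\le m$ let $L(m,j)$ be the integrable irreducible
$\hsl$--module of highest weight $(m-j)\Lambda_0+j\Lambda_1$.

\begin{proposition}\label{affine}\leavevmode
\begin{enumerate}
\item {\rm (\cite{FZ}, \cite[Section 6.6]{LL})} $L(m,0)$ is the quotient of
the universal affine vertex algebra of level $m$ by the ideal generated by
$e(-1)^{m+1}\vac$.
\item {\rm (\cite{FZ}, \cite{DLM})} The $L(m,j)$, $0\le j\le m$, are
inequivalent irreducible ordinary $L(m,0)$--modules, and every weak
$L(m,0)$--module is a direct sum of copies of them.
\end{enumerate}
\end{proposition}

The conformal weights of $L(m,j)$ are bounded below, so this module is
$h$--bounded. The operator $h(0)$ is diagonalizable on it, and
\begin{equation}\label{spec}
\text{the set of eigenvalues of $h(0)$ on $L(m,j)$ is } j+2\Z .
\end{equation}
Indeed, this set lies in $j+2\Z$. It is stable under the Weyl reflections
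$\mu\mapsto-\mu$ and $\mu\mapsto2m-\mu$, hence unbounded. Since $L(m,j)$ is a
sum of finite-dimensional $sl_2$--modules, it is all of $j+2\Z$.

\section{The generators and the Virasoro vector of $D_{m,k}$}

From now on $m$ and $k$ are positive integers, and
\[
N=mk+2 .
\]
Let $\beta$ be the lattice generator for $F_k$.

\begin{definition}[\cite{A3}]
$D=D_{m,k}$ is the vertex subalgebra of $L(m,0)\otimes F_k$ generated by
$X=e\otimes\iota_\beta$ and $Y=f\otimes\iota_{-\beta}$.
\end{definition}

Multiply \eqref{lattice} by $e(z)f=m\vac z^{-2}+hz^{-1}+e(-1)f+\cdots$, and
by the similar series for $f(z)e$. This shows that $D$ contains the vectors
\begin{align*}
H&=X_kY=h+m\beta,\\
X_{k-1}Y+Y_{k-1}X&=e(-1)f+f(-1)e+2h(-1)\beta+m\beta(-1)\beta .
\end{align*}
Since $H(0)X=NX$ and $H(0)Y=-NY$, on every weak $D$--module we have
\begin{equation}\label{charge}
[H(0),X(z)]=NX(z),\qquad [H(0),Y(z)]=-NY(z).
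\end{equation}

The usual Virasoro vector of $L(m,0)\otimes F_k$ is
\[
\omega'=\frac{e(-1)f+f(-1)e+\frac12h(-1)h}{2(m+2)}+\frac{\beta(-1)\beta}{2k},
\]
and we denote its modes by $L'(n)$. The Heisenberg vector
$G=\frac k2h-\beta$ satisfies $G(1)G=\frac{kN}2\vac$, and $G(i)X=G(i)Y=0$
for $i\ge0$. Thus $G(z)$ commutes with all fields of $D$. The Virasoro
vector of $D$ is
\begin{equation}\label{vir}
\omega=\frac{X_{k-1}Y+Y_{k-1}X+\frac{1-k}{N}H(-1)H}{2(m+2)}
=\omega'-\frac{G(-1)G}{kN}.
\end{equation}
The second equality follows by comparing the coefficients of $h(-1)h$,
$h(-1)\beta$ and $\beta(-1)\beta$. It exhibits $\omega\in D$ as a coset
Virasoro vector of central charge $3m/(m+2)$, with $L(n)=L'(n)$ on $D$ for
$n\ge-1$. So $D$ is a vertex operator superalgebra, and it is purely even
when $k$ is even.

\section{The construction of $\hgl$--modules from $D_{m,k}$--modules}
\label{functor}

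In this section we define $\Phi$ and prove \eqref{ff}. Let $\delta$ be the
lattice generator for $F_{-k}$. Since $L(m,0)$ is even, we may regard
$F_{-k}\otimes D$ as a subalgebra of $L(m,0)\otimes(F_{-k}\otimes F_k)$. In
$F_{-k}\otimes F_k$ set
\[
c=\delta+\beta,\qquad
u^n=(-1)^{kn(n-1)/2}\,\iota_{n\delta}\otimes\iota_{n\beta},\qquad
R=\bigoplus_{n\in\Z}\C[c(-1),c(-2),\dots]\,u^n .
\]
Because $\langle c,c\rangle=0$, the $c(i)$ with $i\ge0$ vanish on $R$, and
all $c(i)$ commute with the fields $u^p(z)$. By \eqref{lattice} and the sign
rule for tensor products,
\begin{equation}\label{iso}
u^p(z)\,u^q=\exp\Big(p\sum_{i>0}\frac{c(-i)}{i}z^i\Big)u^{p+q}.
\end{equation}
Define four even vectors of $F_{-k}\otimes D$:
\begin{align*}
\bar e&=\iota_\delta\otimes X=e\otimes u^1, &
\bar h&=H+m\delta=h+mc,\\
\bar f&=(-1)^k\iota_{-\delta}\otimes Y=f\otimes u^{-1}, &
\gamma&=H+\tfrac Nk\delta=\bar h+\tfrac2k\delta .
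\end{align*}

\begin{lemma}\label{currents}
There is a homomorphism $L(m,0)\to F_{-k}\otimes D$ which sends $e,f,h$ to
$\bar e,\bar f,\bar h$. The field $\gamma(z)$ commutes with its image and is
a Heisenberg field with $\kappa=-2N/k\ne0$.
\end{lemma}

\noindent{\em Proof.}
By \eqref{iso}, modulo power series in $z$ we have
\begin{gather*}
\bar e(z)\bar f\equiv m\vac z^{-2}+\bar hz^{-1},\qquad
\bar e(z)\bar e\equiv\bar f(z)\bar f\equiv0,\\
\bar h(z)\bar e\equiv2\bar ez^{-1},\qquad
\bar h(z)\bar f\equiv-2\bar fz^{-1},\qquad
\bar h(z)\bar h\equiv2m\vac z^{-2}.
\end{gather*}
These are the relations of $\hsl$ at level $m$. Both $e(z)e(-1)^n\vac$ and
$u^1(z)u^n$ are power series, so by induction
$\bar e(-1)^n\vac=e(-1)^n\vac\otimes u^n$. This is zero for $n=m+1$, and
Proposition \ref{affine}(1) gives the homomorphism. The claims about
$\gamma=\bar h+\frac2k\delta$ follow from
\[
\delta(z)\bar e\equiv-k\bar ez^{-1},\quad
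\delta(z)\bar f\equiv k\bar fz^{-1},\quad
\delta(z)\bar h\equiv-mk\vac z^{-2},\quad
\delta(z)\delta\equiv-k\vac z^{-2}.
\]
\qed

\medskip

We write $\hgl$ for the direct sum of $\hsl$ and the Heisenberg algebra of
$\gamma$. The $\hgl$--modules
\[
P(j,r)=L(m,j)\otimes M_\gamma(r)
\]
are irreducible and pairwise inequivalent.

Let $M$ be any weak $D$--module. Then $F_{-k}\otimes M$ is a weak
$F_{-k}\otimes D$--module under
\[
(a\otimes b)(z)(x\otimes w)=(-1)^{|b||x|}a(z)x\otimes b(z)w .
\]
By Lemma \ref{currents} it is a $\hgl$--module and a weak $L(m,0)$--module.
By Proposition \ref{affine}(2), $\bar h(0)$ is diagonalizable on it with
integer eigenvalues. But $\bar h(0)(\vac\otimes w)=\vac\otimes H(0)w$. Hence
\[
M=\bigoplus_{\lambda\in\Z}M_\lambda,\qquad
M_\lambda=\{w\in M\mid H(0)w=\lambda w\}.
\]
For $0\le r<N$, we say that $M$ has \emph{type $r$} if
$M=\bigoplus_{n\in\Z}M_{r+nN}$. By \eqref{charge}, every weak $D$--module is
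a direct sum of submodules of types $0,\dots,N-1$.

For $M$ of type $r$ define
\[
\Phi(M)=\bigoplus_{n\in\Z}F_{-k}^n\otimes M_{r+nN}.
\]
On $F_{-k}^n\otimes M_\lambda$ we have $\gamma(0)=\lambda-nN$. So $\Phi(M)$
is the $r$--eigenspace of $\gamma(0)$ in $F_{-k}\otimes M$, and it is a
$\hgl$--submodule.

\begin{lemma}\label{ss}
If $M$ has type $r$, then $\Phi(M)$ is a direct sum of modules $P(j,r)$ with
$0\le j\le m$ and $j\equiv r\pmod2$.
\end{lemma}

\noindent{\em Proof.}
The module $F_{-k}\otimes M$ is $\bar h$--bounded by Proposition
\ref{affine}(2), and it is $\delta$--bounded because $F_{-k}$ is. The
positive modes of $\bar h$ and $\delta$ commute, so it is
$\gamma$--bounded. Lemma \ref{svn} gives
$\Phi(M)\cong\Omega\otimes M_\gamma(r)$. Here $\Omega$ is a weak
$L(m,0)$--submodule, hence a direct sum of modules $L(m,j)$. On the $n$-th
summand of $\Phi(M)$ we have $\bar h(0)=r+2n$, so $j\equiv r\pmod 2$. \qed

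\begin{lemma}\label{full}
If $M$ and $M'$ have type $r$, then $\varphi\mapsto1\otimes\varphi$ is a
bijection from $\Hom_D(M,M')$ onto $\Hom_{\hgl}(\Phi(M),\Phi(M'))$.
\end{lemma}

\noindent{\em Proof.}
The map is clearly well defined and injective. Let
$\psi:\Phi(M)\to\Phi(M')$ be a $\hgl$--homomorphism. It commutes with all
modes of $\delta=\frac k2(\gamma-\bar h)$. The subspace
$\iota_{n\delta}\otimes M'_{r+nN}$ of $\Phi(M')$ is characterized by the
equations $\delta(0)=-kn$ and $\delta(i)=0$ for $i>0$. Therefore
\[
\psi(\iota_{n\delta}\otimes w)=\iota_{n\delta}\otimes\varphi(w)
\qquad(n\in\Z,\ w\in M_{r+nN})
\]
for a linear map $\varphi:M\to M'$ commuting with $H(0)$. Applying the
operators $\delta(-i)$, we get $\psi=1\otimes\varphi$ on all of $\Phi(M)$.

For $w\in M_{r+nN}$, formula \eqref{lattice} gives
\[
\bar e(z)(\iota_{n\delta}\otimes w)
=(-1)^{kn}z^{-kn}\exp\Big(\sum_{i>0}\frac{\delta(-i)}{i}z^i\Big)
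\iota_{(n+1)\delta}\otimes X(z)w .
\]
Apply $\psi$, which commutes with $\bar e(z)$, and compare the terms that
contain no $\delta(-i)$. We obtain $\varphi(X(z)w)=X(z)\varphi(w)$. The same
comparison for $\bar f(z)$ gives $\varphi(Y(z)w)=Y(z)\varphi(w)$. Since $X$
and $Y$ generate $D$, the map $\varphi$ is a $D$--homomorphism. \qed

\section{Regularity of the vertex operator (super)algebra $D_{m,k}$}
\label{regularity}

We first prove complete reducibility, and then find the irreducible
modules. Put
\[
J=\{(j,r)\in\Z^2\mid 0\le j\le m,\ 0\le r<N,\ j\equiv r \ (\mathrm{mod}\ 2)\}.
\]

\begin{proposition}\label{cr}
Every weak $D$--module is a direct sum of irreducible weak modules. For an
irreducible weak module $S$ we have $\Phi(S)\cong P(j,r)$ for a unique
$(j,r)\in J$, and this pair determines $S$ up to isomorphism.
\end{proposition}

\noindent{\em Proof.}
It suffices to consider a module $M$ of type $r$. Let $M'$ be a submodule.
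By Lemma \ref{ss} there is a $\hgl$--projection of $\Phi(M)$ onto
$\Phi(M')$. By Lemma \ref{full} it equals $1\otimes\varphi$ for a
$D$--homomorphism $\varphi:M\to M'$, and $\varphi$ is then the identity on
$M'$. Thus every submodule of $M$ is a direct summand, which means that $M$
is completely reducible.

An irreducible module $S$ has a single type $r$, and its only idempotent
endomorphisms are $0$ and $1$. By Lemma \ref{full} the same holds for
$\Phi(S)\neq0$. So the sum in Lemma \ref{ss} has exactly one term. Finally,
an isomorphism $\Phi(S)\cong\Phi(S')$ comes from an isomorphism $S\cong S'$,
again by Lemma \ref{full}. \qed

\begin{proposition}\label{exist}
For every $(j,r)\in J$, the $D$--module $L(m,j)\otimes F_k$ contains an
irreducible ordinary submodule $S$ with $\Phi(S)\cong P(j,r)$.
\end{proposition}

\noindent{\em Proof.}
By \eqref{spec}, the $r$--eigenspace of $h(0)$ in $L(m,j)$ is nonzero. Let
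$v\neq0$ be a vector of least conformal weight in it, so that $h(i)v=0$ for
$i>0$. Let $M$ be the $D$--submodule of $L(m,j)\otimes F_k$ generated by
$w=v\otimes\vac$. It has type $r$, since $H(0)w=rw$.

The equations $G(0)=kr/2$ and $G(i)=0$ for $i>0$ hold on $w$. They hold on
all of $M$, because $G(z)$ commutes with $D$. By \eqref{vir},
\[
L(0)=L'(0)-\frac{kr^2}{4N}\quad\text{on } M .
\]
Since $L(m,j)\otimes F_k$ is ordinary with respect to $L'(0)$, the module
$M$ and all its submodules are ordinary.

Define the evaluation map $\varepsilon:R\to\C$ by putting $c(-i)=0$ and
$u^n=1$ for all $i>0$ and $n\in\Z$. By \eqref{iso},
$\varepsilon\circ u^{\pm1}(z)=\varepsilon$. Hence
\[
1\otimes\varepsilon:L(m,j)\otimes R\to L(m,j)
\]
intertwines $\bar e(z),\bar f(z)$ with $e(z),f(z)$, and so it is an
$\hsl$--homomorphism. Identify $F_{-k}\otimes L(m,j)\otimes F_k$ with
$L(m,j)\otimes(F_{-k}\otimes F_k)$. The vector $\vac\otimes w\in\Phi(M)$
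becomes $v\otimes u^0\in L(m,j)\otimes R$, and $1\otimes\varepsilon$ sends
it to $v$. So the $\hsl$--submodule of $\Phi(M)$ generated by this vector
maps onto $L(m,j)$.

By Proposition \ref{cr}, $M$ is a direct sum of irreducible modules $S_t$,
and $\Phi(M)=\bigoplus_t\Phi(S_t)\cong\bigoplus_tP(j_t,r)$. As an
$\hsl$--module, $P(j_t,r)$ is a sum of copies of $L(m,j_t)$. Therefore
$j_t=j$ for some $t$, and we take $S=S_t$. \qed

\medskip

To handle signs in tensor products, we equip each weak $D$--module $M$ with
the involution $\sigma$ that acts on $M_{r+nN}$, $0\le r<N$, as $(-1)^{kn}$.
It preserves every submodule. By \eqref{charge},
$\sigma a(z)=(-1)^{|a|}a(z)\sigma$ for $a=X,Y$, and hence for all
homogeneous $a\in D$.

\begin{theorem}\label{main}
Let $m,m_1,\dots,m_p$ and $k,k_1,\dots,k_p$ be arbitrary positive integers.
Then
\begin{enumerate}
\item $D_{m,k}$ is regular;
\item $D_{m_1,k_1}\otimes\cdots\otimes D_{m_p,k_p}$ is regular.
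\end{enumerate}
\end{theorem}

\noindent{\em Proof.}
By Proposition \ref{cr}, every weak $D$--module is a direct sum of
irreducible modules, and each of these is isomorphic to one of the ordinary
modules of Proposition \ref{exist}. This proves (1).

For (2) we follow the usual argument (cf.\ \cite{DLM}). By induction it is
enough to show that $D\otimes W$ is regular for every regular vertex
operator superalgebra $W$. Let $M$ be a weak $D\otimes W$--module. The
involution $\sigma$ commutes with $W$, since $H(0)$ does. So the fields
$\sigma^{|b|}b(z)$, $b\in W$, define a second weak $W$--module structure on
$M$. It commutes with $D$ without signs, and it preserves the same
$D$--submodules as the first one. By (1) and Schur's lemma,
\[
M=\bigoplus_S S\otimes\Hom_D(S,M),
\]
where $S$ runs over the classes of irreducible $D$--modules. Evaluation at a
nonzero vector of $S$ embeds $\Hom_D(S,M)$ in $M$ as a submodule for the
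second $W$--action. It is therefore a direct sum of irreducible ordinary
$W$--modules $T$. Each $S\otimes T$ is an ordinary $D\otimes W$--submodule
of $M$, and it is irreducible because $\End_DS=\C$. \qed

\begin{corollary}\label{count}
The number of inequivalent irreducible $D_{m,k}$--modules is
$(m+1)(mk+2)/2$.
\end{corollary}

\noindent{\em Proof.}
By Propositions \ref{cr} and \ref{exist}, their classes are in bijection
with $J$. At least one of $m+1$ and $N=mk+2$ is even. So exactly half of the
$(m+1)N$ pairs $(j,r)$ with $0\le j\le m$ and $0\le r<N$ belong to $J$. \qed

\begin{remark}\label{graded}
The same results hold for $\Z_2$--graded modules, counted up to reversal of
parity. Indeed, $\sigma$ defines a grading on every weak $D$--module. If
$\tau$ is the parity operator of any other grading, then $\sigma\tau$ is an
involution commuting with $D$. So the module splits into two summands on
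which $\tau=\pm\sigma$, and every submodule of these summands is graded.
For tensor products one uses the product of the involutions $\sigma$ of the
factors.
\end{remark}

\begin{thebibliography}{CGNS}

\bibitem[A1]{A1} D. Adamovi\'c, Representations of the $N=2$ superconformal
vertex algebra, Internat. Math. Res. Notices (1999), no. 2, 61--79.

\bibitem[A2]{A2} D. Adamovi\'c, Vertex algebra approach to fusion rules for
$N=2$ superconformal minimal models, J. Algebra 239 (2001), 549--572.

\bibitem[A3]{A3} D. Adamovi\'c, Regularity of certain vertex operator
algebras with two generators, arXiv:math/0111055. See also: A family of
regular vertex operator algebras with two generators, Cent. Eur. J. Math. 5
(2007), 1--18.

\bibitem[ALY1]{ALY1} T. Arakawa, C. H. Lam and H. Yamada, Zhu's algebra,
$C_2$-algebra and $C_2$-cofiniteness of parafermion vertex operator
algebras, arXiv:1207.3909.

\bibitem[ALY2]{ALY2} T. Arakawa, C. H. Lam and H. Yamada, Parafermion vertex
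operator algebras and $W$-algebras, Trans. Amer. Math. Soc. 371 (2019),
4277--4301.

\bibitem[CDS]{CDS} T. Creutzig, X. Dai and B. Song, Feigin--Semikhatov
duality at the critical level, arXiv:2607.02155.

\bibitem[CGNS]{CGNS} T. Creutzig, N. Genra, S. Nakatsuka and R. Sato,
Correspondences of categories for subregular $\mathcal W$-algebras and
principal $\mathcal W$-superalgebras, arXiv:2104.00942.

\bibitem[CKLR]{CKLR} T. Creutzig, S. Kanade, A. R. Linshaw and D. Ridout,
Schur--Weyl duality for Heisenberg cosets, arXiv:1611.00305.

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories
for vertex operator superalgebra extensions, arXiv:1705.05017.

\bibitem[CL]{CL} T. Creutzig and A. R. Linshaw, Cosets of affine vertex
algebras inside larger structures, arXiv:1407.8512.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Regularity of rational
vertex operator algebras, Adv. Math. 132 (1997), 148--166.

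\bibitem[FST]{FST} B. L. Feigin, A. M. Semikhatov and I. Yu. Tipunin,
Equivalence between chain categories of representations of affine $sl(2)$
and $N=2$ superconformal algebras, J. Math. Phys. 39 (1998), 3865--3905.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, Vertex Operator
Algebras and the Monster, Academic Press, 1988.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated
to representations of affine and Virasoro algebras, Duke Math. J. 66 (1992),
123--168.

\bibitem[K]{K} V. Kac, Vertex Algebras for Beginners, 2nd ed., Amer. Math.
Soc., 1998.

\bibitem[LL]{LL} J. Lepowsky and H. Li, Introduction to Vertex Operator
Algebras and Their Representations, Birkh\"auser, 2004.

\bibitem[S]{S} R. Sato, Equivalences between weight modules via
$\mathcal N=2$ coset constructions, arXiv:1605.02343.

\bibitem[YY]{YY} H. Yamada and H. Yamauchi, Simple current extensions of
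tensor products of vertex operator algebras, arXiv:1804.08242.

\end{thebibliography}

\end{document}
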